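# A short proof of the limit theorem for multi-drawing multi-colour Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the main theorem of Lasmar, Mailler and Selmi on balanced urns with multiple drawings. It covers the limit set, almost sure convergence and all three fluctuation regimes, with or without replacement. No theorem on stochastic approximation and no martingale central limit theorem is used. One hypothesis of the original theorem turns out to be unnecessary.

## 1. The theorem

An urn has composition $U_n\in\mathbb N^d$ at time $n$. At step $n+1$ we draw $m$ balls, with or without replacement, record their colour counts $\xi_{n+1}\in\mathbb N^d$, and set $U_{n+1}=U_n+R(\xi_{n+1})$. The rule $R$ takes values in $\mathbb Z^d$. Throughout, the urn is

- *tenable*: the process is defined for all time;
- *balanced*: the coordinates of every $R(v)$ sum to the same integer $S\ge1$.

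The urn therefore holds $T_n=T_0+nS$ balls, and $Z_n=U_n/T_n$ lies in the probability simplex $\Delta$. Let $H=\{x\in\mathbb R^d:\sum_i x_i=0\}$. With $v$ ranging over the vectors of $\mathbb N^d$ with sum $m$, put
$$p_v(x)=\binom{m}{v_1,\dots,v_d}\prod_i x_i^{v_i},\qquad h(x)=\sum_v p_v(x)\,(R(v)-Sx).$$

Let $L$ be the set of limit points of $(Z_n)$. An *attractor* of a flow $\Phi$ is a nonempty set $K$ with a neighbourhood $\mathcal U$ such that $\bigcap_t\overline{\bigcup_{s>t}\Phi_s(\mathcal U)}=K$. Call a zero $z$ of $h$ *weakly repelling* if $\langle u-z,h(u)\rangle\ge0$ for all $u\in\Delta$ near $z$. Consider two conditions.

**(A1)** The zeros of $h$ in $\Delta$ are isolated, and one of them, $\theta$, satisfies $\langle x-\theta,h(x)\rangle<0$ whenever $x\in\Delta$ and $h(x)\neq0$.

**(A2)** Every zero other than $\theta$ is weakly repelling and is almost surely never visited by $(Z_n)$.

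**Theorem.**

**(a)**

1. *Almost surely, $L$ is compact, connected and invariant under the flow of $\dot x=h(x)$, and the flow restricted to $L$ has no attractor other than $L$.*
2. *Under (A1), $Z_n$ converges almost surely to a zero of $h$.*
3. *If $z$ is a weakly repelling zero, then almost surely on $\{Z_n\to z\}$ we have $Z_n=z$ for all large $n$. Hence, under (A1) and (A2), $Z_n\to\theta$ almost surely.*

**(b)** *Suppose that $Z_n$ converges almost surely to a zero $\theta$ of $h$, and that all eigenvalues of $A=-S^{-1}\nabla h(\theta):H\to H$ have positive real part. Let $\rho$ be the smallest real part, and let $\nu$ be the largest size of a Jordan block whose eigenvalue has real part $\rho$. Put $B=A-\frac12 I$ and*
$$\Gamma=\frac1{S^2}\sum_vp_v(\theta)(R(v)-S\theta)(R(v)-S\theta)^{\mathsf T},\qquad \Sigma(t)=\int_0^te^{-uB}\,\Gamma\, e^{-uB^{\mathsf T}}du .$$

1. *If $\rho>\frac12$, then $\sqrt n\,(Z_n-\theta)\Rightarrow\mathcal N(0,\Sigma(\infty))$.*
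2. *If $\rho=\frac12$, then $\sqrt{n/(\log n)^{2\nu-1}}\,(Z_n-\theta)\Rightarrow\mathcal N\big(0,\lim_{t\to\infty}\Sigma(t)/t^{2\nu-1}\big)$.*
3. *If $\rho<\frac12$, then almost surely $Z_n-\theta=n^{-A}W+O(n^{-\kappa})$ for some $\kappa>\rho$. Here $W$ is a random vector in the spectral subspace of the eigenvalues with real part $\rho$. In particular, if $\rho$ is the only such eigenvalue and $\nu=1$, then $n^\rho(Z_n-\theta)\to W$ almost surely.*

**Comparison with [LMS, Theorem 1].** For draws without replacement, condition (A2) of [LMS] also requires every $U_{n,i}$ to tend to infinity when $h$ has several zeros. We do not need this.

Part (b) of [LMS] is phrased in terms of "the eigenvalue $\Lambda$ of $-\nabla h(\theta)$ with the smallest real part". When that eigenvalue is unique, it is real and equals $S\rho$. Their Jordan block hypothesis is then $\nu=1$, and their three assertions are those above. (They place the transposes as for row vectors, following [Zh]. We use column vectors.)

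When several eigenvalues share the smallest real part, the theorem above still applies, but $n^\rho(Z_n-\theta)$ need not converge. Zhang [Zh] noted this for general algorithms, and Section 7 verifies it for an urn. The factor $n^{-A}$ is therefore needed.

## 2. Previous work and what is new

The only proof of the whole theorem that I know is that of [LMS]. It has three components.

- The limit set is described by Benaïm's theorem on chain transitivity of limit sets [Be], quoted from [Pe2]. An attractor construction then gives (a2).
- Part (b) is deduced from Zhang's theorems [Zh]. Their proofs use products of random matrices, a comparison of these with deterministic products, the martingale central limit theorem, and a block-by-block Jordan analysis.
- Weakly repelling zeros are treated by a separate argument. As written, it takes expectations in an inequality established only on $\{Z_n\to z\}$ and after a random time. It therefore does not appear to exclude convergence to $z$ with probability strictly between 0 and 1.

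The standard non-convergence theorems [Pe1, RT] require noise that does not vanish at $z$. This fails, for example, at a zero that is a vertex of $\Delta$. In dimension one, Renlund [Re] treats noisy zeros and strictly unstable boundary zeros by separate arguments. Mailler and Steiner [MS] have a different approach to these urns, which gives convergence in probability for draws with replacement under a contraction hypothesis.

The proof below needs only martingale convergence, Lévy's 0–1 law, Lévy's continuity theorem and elementary facts about differential equations. It simplifies the known route in three ways.

1. **One path replaces both imported theorems on almost sure behaviour.** Adding the tail of the noise series to $Z_n$ gives a solution of the ODE with exponentially small forcing. This yields (a1), (a2) and (b3), with no chain recurrence and no matrix products.
2. **One Cauchy–Schwarz inequality excludes repelling zeros**, whether or not the noise vanishes. It replaces the usual two-stage "escape, then do not return" argument and proves the stronger statement (a3). This is the main new step.
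3. **One computation gives both Gaussian regimes**, for every Jordan structure.

Several ingredients are classical. Absorbing the noise into the state is a standard device [KY], and Section 4 is a direct version of Benaïm's ideas. Lemma 2 is modelled on Agresti's survival bound for branching processes [Ag], and Lévy's 0–1 law is used as in [Pe1]. Proving a crude rate before linearising is as in [Zh], and the use of a characteristic function recursion goes back at least to [Fa]. The conclusions of (b) are not new, as they follow from [Zh].

## 3. Removing the noise

Write $\mathbb E_n$, $\mathbb P_n$ and $\operatorname{Var}_n$ for conditioning on the first $n$ draws. On the hyperplane containing $\Delta$, let $f$ be $h/S$ times a smooth, compactly supported cutoff equal to 1 near $\Delta$. Then $f$ is Lipschitz, takes values in $H$, and has a global flow $\Phi$. Orbits of $\Phi$ that stay in $\Delta$ are orbits of $h$, up to a constant change of speed.

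Put $\gamma_n=S/T_{n+1}=1/n+O(n^{-2})$. Then
$$Z_{n+1}=Z_n+\gamma_nD_{n+1},\qquad D_{n+1}=R(\xi_{n+1})/S-Z_n\in H. \tag{1}$$

The probability $q_n(v)=\mathbb P_n(\xi_{n+1}=v)$ is the value at $x=Z_n$ of
$$\binom{m}{v_1,\dots,v_d}\frac{\prod_i\prod_{0\le j<v_i}(x_i-jt)}{\prod_{0\le j<m}(1-jt)},$$
where $t=0$ with replacement and $t=1/T_n$ without. If $v_i\ge1$, this expression is $x_i$ times a function that is smooth near $t=0$. Hence
$$q_n(v)-p_v(Z_n)=O(Z_{n,i}/n)\quad\text{whenever }v_i\ge1, \tag{2}$$
and so
$$\mathbb E_nD_{n+1}=f(Z_n)+\varepsilon_n,\qquad \varepsilon_n=\sum_v\big(q_n(v)-p_v(Z_n)\big)R(v)/S=O(1/n). \tag{3}$$

In terms of the bounded martingale differences $\eta_n=D_n-\mathbb E_{n-1}D_n$, we obtain
$$Z_n=Z_{n-1}+\frac{f(Z_{n-1})+\eta_n}{n}+O(n^{-2}). \tag{4}$$
The constants in (2)–(4) are deterministic. In almost sure estimates below they may be random.

**Lemma 1.** *Almost surely there is a continuous, piecewise linear path $y$ such that, for every $\beta\in(0,\frac12)$,*
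$$y(s)=Z_{\lfloor e^s\rfloor}+O(e^{-\beta s}),\qquad \dot y(s)=f(y(s))+O(e^{-\beta s})\qquad(s\ge0).$$

*Proof.* It suffices to treat rational $\beta$. The martingale $\sum_k k^{\beta-1}\eta_k$ is bounded in $L^2$, so it converges almost surely. By Abel summation against the decreasing weights $k^{-\beta}$, the tail $\tau_n=\sum_{k>n}\eta_k/k$ exists and is $O(n^{-\beta})$.

Set $y(\log n)=Z_n+\tau_n$ and interpolate linearly. The noise cancels in (4), so the slope on $(\log(n-1),\log n)$ is $f(Z_{n-1})+O(1/n)$. On that interval $y=Z_{n-1}+O(n^{-\beta})$, and $f$ is Lipschitz. ∎

## 4. The limit set: proof of (a1) and (a2)

Fix a path as in Lemma 1. Then $L=\bigcap_s\overline{y([s,\infty))}$ is a decreasing intersection of nonempty compact connected sets, so it is nonempty, compact and connected. For each fixed $t$, Gronwall's inequality gives
$$\sup_{|u|\le t}|y(s+u)-\Phi_u(x)|\le C_t\big(|y(s)-x|+e^{-s/4}\big)\qquad(s\ge t,\ x\in\Delta). \tag{5}$$
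If $s_j\to\infty$ and $y(s_j)\to x$, then $y(s_j+u)\to\Phi_u(x)$ for every real $u$. Thus $L$ is invariant.

Let $K$ be an attractor of $\Phi|_L$, with neighbourhood $\mathcal U\subset L$. Take any $\delta>0$ so small that $\mathcal U$ contains all points of $L$ within $2\delta$ of $K$. By compactness, there is $t>0$ such that $\Phi_u(\mathcal U)$ lies within $\delta/2$ of $K$ for all $u\ge t$.

Suppose that $s$ is large and $\operatorname{dist}(y(s),K)\le\delta$. Since $\operatorname{dist}(y(s),L)\to0$, we can apply (5) to a point $x\in L$ nearest to $y(s)$, which lies in $\mathcal U$. This gives
$$\operatorname{dist}(y(s+u),K)\le\delta\quad\text{for } t\le u\le 2t.$$
Repeating from $s+t,s+2t,\dots$ extends the bound to all $u\ge t$. Arbitrarily large such $s$ exist because $\varnothing\ne K\subset L$. So $L$ lies within $\delta$ of the closed set $K$ for every small $\delta$, and $K=L$. This proves (a1).

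Now assume (A1). The Lipschitz function $\langle x-\theta,f(x)\rangle$ is nonpositive on $\Delta$, so Lemma 1 gives
$$\frac{d}{ds}|y(s)-\theta|^2\le Ce^{-s/4}.$$
Hence $|y(s)-\theta|^2+4Ce^{-s/4}$ decreases to a limit, and $|x-\theta|$ is constant on $L$. Differentiating along orbits in $L$ gives $\langle x-\theta,f(x)\rangle=0$ on $L$, so $L$ consists of zeros of $h$. These are isolated and $L$ is connected, so $L$ is a single point. ∎

## 5. Repelling zeros: proof of (a3)

**Lemma 2.** *Let $(V_n)_{n\ge N}$ be a bounded nonnegative submartingale such that, for a constant $C>0$,*
$$\operatorname{Var}_nV_{n+1}\le\frac{CV_n}{n(n+1)}.$$
*Then $nV_n\to0$ almost surely on the event $E=\{V_n\to0\}$.*

*Proof.* Fix $a>0$, and put $a_n=a+C/n$ and $\mu=\mathbb E_nV_{n+1}\ge V_n$. By hypothesis, $\mathbb E_nV_{n+1}^2\le\mu^2+(a_n-a_{n+1})\mu$. If $\mu>0$, Cauchy–Schwarz gives
$$\mathbb E_n\frac{V_{n+1}}{V_{n+1}+a_{n+1}}\ \ge\ \frac{\mu^2}{\mathbb E_n[V_{n+1}(V_{n+1}+a_{n+1})]}\ \ge\ \frac{\mu}{\mu+a_n}\ \ge\ \frac{V_n}{V_n+a_n}.$$
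If $\mu=0$, both ends vanish. So $V_n/(V_n+a_n)$ is a submartingale with values in $[0,1]$. It tends to 0 on $E$, and is therefore at most $\mathbb P_n(E^c)$. Letting $a\downarrow0$,
$$\frac{nV_n}{nV_n+C}\le\mathbb P_n(E^c).$$
By Lévy's 0–1 law, the right side tends to 0 almost surely on $E$. ∎

Let $z$ be a weakly repelling zero, and put
$$X_n=Z_n-z,\qquad \sigma^2=\sum_vp_v(z)\,|R(v)/S-z|^2 .$$
All constants in this section are deterministic.

To use Lemma 2 on the event $\{X_n\to0\}$, it suffices to check its drift and variance conditions when $n$ is large and $|X_n|\le\delta$, for some fixed $\delta>0$. Indeed, the lemma then applies to $V$ stopped at the first $n\ge N$ with $|X_n|>\delta$, for each large $N$. On $\{X_n\to0\}$, one of these countably many processes is never stopped.

**Case $\sigma>0$.** Take $V_n=|X_n|^2+\sigma^2/(2n)$. By (1), (3) and $\langle X_n,f(Z_n)\rangle\ge0$,
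$$\mathbb E_n|X_{n+1}|^2-|X_n|^2\ \ge\ 2\gamma_n\langle X_n,\varepsilon_n\rangle+\gamma_n^2\,\mathbb E_n|D_{n+1}|^2=\frac{\sigma^2+O(|X_n|+1/n)}{n^2}\ \ge\ \frac{\sigma^2}{2n^2}.$$
Hence $\mathbb E_nV_{n+1}\ge V_n$. Also $V_{n+1}-V_n=O(|X_n|/n+n^{-2})$, so $\operatorname{Var}_nV_{n+1}=O(V_n/n^2)$. Since $nV_n\ge\sigma^2/2$, Lemma 2 shows that $\mathbb P(X_n\to0)=0$.

**Case $\sigma=0$.** Now $R(v)=Sz$ whenever $p_v(z)>0$. In particular, $Sz\in\mathbb Z^d$. For every other $v$ there is an $i$ with $v_i\ge1$ and $z_i=0$. Then $Z_{n,i}\le|X_n|$, so (2) gives
$$q_n(v)=O(|X_n|),\qquad q_n(v)-p_v(Z_n)=O(|X_n|/n).$$
We may replace $R(v)/S$ by $R(v)/S-z$ in (3), since the coefficients there sum to zero. Therefore
$$\varepsilon_n=O(|X_n|/n),\qquad \mathbb E_n|D_{n+1}|^2=O(|X_n|).$$
By Jensen's inequality and $\langle X_n,f(Z_n)\rangle\ge0$, for some constant $c>0$,
$$\mathbb E_n|X_{n+1}|\ \ge\ |X_n+\gamma_nf(Z_n)|-\gamma_n|\varepsilon_n|\ \ge\ (1-c/n^2)\,|X_n|.$$
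Take $V_n=|X_n|\prod_{k\ge n}(1-c/k^2)$. Then $\mathbb E_nV_{n+1}\ge V_n$, and
$$\operatorname{Var}_nV_{n+1}\le\gamma_n^2\,\mathbb E_n|D_{n+1}|^2=O(V_n/n^2).$$
By Lemma 2, $nX_n\to0$ almost surely on $\{X_n\to0\}$. But $ST_nX_n=SU_n-T_nSz$ is an integer vector, so on this event $X_n=0$ eventually.

Under (A1) the zeros form a compact discrete set, so there are finitely many. The last assertion of (a3) now follows from (a2). ∎

## 6. Fluctuations: proof of (b)

Now put $X_n=Z_n-\theta$ and $x(s)=y(s)-\theta$. All operators act on $H$, and $t^A$ means $e^{(\log t)A}$. We use the standard bound
$$\|e^{-uA}\|\le C(1+u)^{\nu-1}e^{-\rho u}\qquad(u\ge0). \tag{6}$$

### A crude rate

Fix $0<\beta<\min(\rho,\frac12)$. By Lemma 1 and Taylor's formula,
$$\dot x=-Ax+g,\qquad g(s)=O\big(|x(s)|^2+e^{-\alpha s}\big)\quad\text{for every }\alpha<\tfrac12. \tag{7}$$
Let $J=\int_0^\infty e^{\beta u}\|e^{-uA}\|\,du<\infty$. Since $x(s)\to0$, there is $s_0$ such that $|g(s)|\le|x(s)|/(2J)+Ce^{-\beta s}$ for $s\ge s_0$. The formula
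$$x(s)=e^{-(s-s_0)A}x(s_0)+\int_{s_0}^se^{-(s-u)A}g(u)\,du$$
shows that $M(s)=\max_{s_0\le u\le s}e^{\beta u}|x(u)|$ satisfies $M(s)\le C'+M(s)/2$. Thus, almost surely,
$$x(s)=O(e^{-\beta s})\quad\text{and}\quad X_n=O(n^{-\beta})\qquad\text{for all }\beta<\min(\rho,\tfrac12). \tag{8}$$

### The case $\rho<1/2$

Choose $\kappa$ with $\rho<\kappa<\min(2\rho,\frac12)$ such that no eigenvalue of $A$ has real part in $(\rho,\kappa]$. By (7) and (8), $g(s)=O(e^{-\kappa s})$.

Let $P$ be the spectral projection for the eigenvalues with real part $\rho$, and let $Q=I-P$. Both $e^{-\kappa u}\|e^{uA}P\|$ and $e^{\kappa u}\|e^{-uA}Q\|$ decay exponentially. So
$$W=Px(0)+\int_0^\infty e^{uA}Pg(u)\,du$$
exists, and variation of constants gives
$$x(s)-e^{-sA}W=e^{-sA}Qx(0)+\int_0^se^{-(s-u)A}Qg(u)\,du-\int_s^\infty e^{(u-s)A}Pg(u)\,du=O(e^{-\kappa s}).$$
Since $X_n=x(\log n)+O(n^{-\kappa})$, this proves (b3).

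### The case $\rho\ge1/2$

Put $b_n=1$ if $\rho>\frac12$, and $b_n=(\log n)^{\nu-1/2}$ if $\rho=\frac12$.

The limit $\Sigma=\lim_n b_n^{-2}\Sigma(\log n)$ exists. For $\rho>\frac12$ this follows from (6). For $\rho=\frac12$, the entries of the integrand are linear combinations of functions $u^je^{-cu}$, where either $\operatorname{Re}c>0$, or $\operatorname{Re}c=0$ and $j\le2\nu-2$. The integral of such a function over $[0,t]$ is $o(t^{2\nu-1})$, unless $c=0$ and $j=2\nu-2$, when it is $t^{2\nu-1}/(2\nu-1)$.

By (8), $f(Z_n)=-AX_n+O(n^{-2/3})$. Also $(\frac{n-1}n)^A=I-A/n+O(n^{-2})$. So for $n\ge2$, (4) reads
$$X_n=\Big(\frac{n-1}{n}\Big)^{A}X_{n-1}+\frac{\eta_n+r_n}{n},\qquad r_n=O(n^{-2/3})\ \text{ almost surely}.$$
Setting $r_1=X_1-\eta_1$ and iterating,
$$\frac{\sqrt n}{b_n}X_n=\sum_{k=1}^na_{nk}(\eta_k+r_k),\qquad a_{nk}=\frac{(k/n)^B}{b_n\sqrt k}. \tag{9}$$

The weights are deterministic. By (6),
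$$\|a_{nk}\|^2\le\frac Ck\Big(\frac kn\Big)^{\rho-1/2}\ \text{ if }\rho>\tfrac12,\qquad \|a_{nk}\|^2\le\frac{C}{k\log n}\ \text{ if }\rho=\tfrac12 .$$
In both cases $\|a_{nk}\|=O(k^{-1/2})$, $a_{nk}\to0$ for each fixed $k$, and $\sum_{k\le n}\|a_{nk}\|^2$ is bounded. The last two facts imply that
$$\sum_{k\le n}\|a_{nk}\|^2\delta_k\to0\quad\text{whenever }\delta_k\to0. \tag{10}$$
Since $\sum_kk^{-1/2}|r_k|<\infty$, dominated convergence gives $\sum_ka_{nk}r_k\to0$ almost surely. It remains to show that $\sum_ka_{nk}\eta_k\Rightarrow\mathcal N(0,\Sigma)$.

For $2\le k\le n$, the part of the integral $b_n^{-2}\Sigma(\log n)$ over $[\log\frac nk,\log\frac n{k-1}]$ equals $a_{nk}(\Gamma+O(1/k))a_{nk}^{\mathsf T}$. By (10) and $a_{n1}\to0$,
$$\sum_{k\le n}a_{nk}\Gamma a_{nk}^{\mathsf T}\to\Sigma. \tag{11}$$

Let $\Gamma_k=\mathbb E_{k-1}[\eta_k\eta_k^{\mathsf T}]$. Since $Z_k\to\theta$ and $f(\theta)=0$, (2) and (3) give $\Gamma_k\to\Gamma$ almost surely. The $\Gamma_k$ are uniformly bounded, so
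$$\delta_k:=\mathbb E\|\Gamma_k-\Gamma\|+k^{-1/2}\to0.$$

Fix $w\in H$ and $n$, and put
$$w_k=a_{nk}^{\mathsf T}w,\qquad c_k=\tfrac12\langle w_k,\Gamma w_k\rangle\ge0,\qquad \varphi_k=\mathbb E\exp\Big(i\sum_{j\le k}\langle w_j,\eta_j\rangle\Big).$$
As $\eta_k$ is bounded and conditionally centred,
$$\mathbb E_{k-1}e^{i\langle w_k,\eta_k\rangle}=1-\tfrac12\langle w_k,\Gamma_kw_k\rangle+O(|w_k|^3)=e^{-c_k}+O\big(|w_k|^2(\|\Gamma_k-\Gamma\|+k^{-1/2})\big),$$
with deterministic constants independent of $n$ and $k$. Hence $|\varphi_k-e^{-c_k}\varphi_{k-1}|\le C\|a_{nk}\|^2\delta_k$. Since $\varphi_0=1$ and $e^{-c_k}\le1$, telescoping and (10) give
$$\Big|\varphi_n-\exp\Big(-\sum_{k\le n}c_k\Big)\Big|\le C\sum_{k\le n}\|a_{nk}\|^2\delta_k\to0 .$$
By (11), $\varphi_n\to e^{-\langle w,\Sigma w\rangle/2}$. Lévy's continuity theorem and (9) now prove (b1) and (b2). The proof of the theorem is complete. ∎

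## 7. Why $n^{-A}$ is needed in (b3)

This section is not part of the proof. It uses the classical cyclic urn, whose oscillations are well known (see [Ja]).

Take $d=7$, $m=1$ and $U_0=e_7$, with $R(e_j)=e_{j+1}$ and indices modulo 7. The only zero of $h$ is the uniform vector $\theta$, and $\langle x-\theta,h(x)\rangle=-\frac12|h(x)|^2$. So $Z_n\to\theta$ by (a2). With $\omega=e^{2\pi i/7}$, the eigenvalues of $A$ are $1-\omega^j$ for $1\le j\le6$. They are simple, and $\rho=1-\cos(2\pi/7)\in(0,\frac12)$.

The process $F_n=\sum_j\omega^jU_{n,j}$ has bounded increments and satisfies $\mathbb E_nF_{n+1}=(1+\frac{\omega}{n+1})F_n$. Let $\pi_n=\prod_{k\le n}(1+\omega/k)$, so that $\pi_n\sim cn^\omega$ with $c\ne0$. Then $F_n/\pi_n$ is a martingale of mean 1, and it is bounded in $L^2$ because $\operatorname{Re}\omega>\frac12$. Its limit $F$ is therefore nonzero with positive probability. On that event,
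$$n^\rho\sum_j\omega^j(Z_n-\theta)_j\sim cF\,n^{i\sin(2\pi/7)},$$
which does not converge.
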